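\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\fix}{\operatorname{\mathsf{Fix}}}
\newcommand{\orbit}{\operatorname{\mathsf O}}
\newcommand{\mertens}{\operatorname{\mathsf M}}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Automorphisms with prescribed orbit growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which unbounded functions occur as the leading term in the
dynamical Mertens' theorem for an ergodic automorphism of a
one-dimensional solenoid. Every increasing concave function of $\log N$
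with slope at most one occurs, with an error term of the same type as
that in the prime number theorem.
\end{abstract}

\maketitle

\section{Introduction}

The dynamical invariants of a compact group automorphism can often be
written down explicitly, and yet it is usually hard to say which values
they take. For the entropy this is Lehmer's problem (see
Lind~\cite{Lind}), and Miles, Staines and Ward~\cite{MSW} survey similar
range problems for invariants built from closed orbits. This paper solves
one of these problems for the simplest connected groups.

Let $T$ be a map of topological entropy $h$ with $\fix_T(n)$ points fixed
by $T^n$. The number of closed orbits of length $n$ is
\begin{equation}\label{eq:mobius}
\orbit_T(n)=\frac1n\sum_{d\mid n}\mu(n/d)\fix_T(d).
\end{equation}
If closed orbits are thought of as primes, as in the work of Parry and
Pollicott~\cite{PP} and Sharp~\cite{Sharp}, then the sum estimated in
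Mertens' theorem becomes
\[
\mertens_T(N)=\sum_{n\le N}\orbit_T(n)e^{-hn}.
\]
For a hyperbolic toral automorphism this is asymptotic to $\log N$.
Everest, Miles, Stevens and Ward~\cite{EMSW} found other rational
multiples of $\log N$ on one-dimensional solenoids. Baier, Jaidee, Stevens
and Ward~\cite{BJSW} then showed that automorphisms of these groups with
entropy $\log2$ realize each of the rates
\[
\kappa\log N,\qquad k(\log N)^\delta,\qquad k(\log\log N)^r
\]
with $\kappa,\delta\in(0,1)$, $k>0$ and $r\in\NN$, as well as certain
rates slower than $\log\log N$. They regarded a description of all the
possible rates as out of reach, and we know of no later extension of
their list.

We give such a description. For ergodic automorphisms of one-dimensional
solenoids, and functions $g$ tending to infinity, we show that:
\begin{itemize}
\item $\mertens_T(N)\asymp g(\log N)$ is possible if and only if $g$ has
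the order of magnitude of a concave function;
\item $\mertens_T(N)=g(\log N)+C+o(1)$ is possible, with an explicit
error term, for every concave $g$ of slope at most $1$;
\item $\mertens_T(N)\sim g(\log N)$ is possible if and only if,
asymptotically, $g(t)$ increases, $g(t)/t$ decreases to a limit at most
$1$, and the vectors $(g(u),g(2u),\dots,g(nu))$ lie close to certain
explicit polyhedral cones.
\end{itemize}
The third class is strictly larger than the class of functions asymptotic
to those in the second, and the condition involving cones cannot be
omitted.

\section{The systems studied}

An ergodic automorphism of a one-dimensional solenoid is dual to
multiplication by a rational number $\xi\ne0,\pm1$ on a non-zero subgroup
$\Gamma$ of $\mathbb Q$ with $\xi\Gamma=\Gamma$. Passing to the inverse if
necessary, we write $\xi=a/b$ in lowest terms with $a>|b|\ge1$. The set
$S$ of primes $p$ with $p\Gamma=\Gamma$ contains the prime divisors of
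$ab$. We call any set of primes with this property \emph{admissible};
each one arises, from $\Gamma=\mathbb Z[1/p:p\in S]$. The entropy is
$\log a$, and
\begin{equation}\label{eq:fix}
\fix_T(n)=(a^n-b^n)\,w_S(n),\qquad
w_S(n)=\prod_{p\in S}|a^n-b^n|_p
\end{equation}
(see~\cite{CEW,MSW}). We fix $\xi$ once and for all and write
$\mertens_S$ for $\mertens_T$, regarding $N$ as a real variable. The
case treated in~\cite{BJSW} is $\xi=2$.

Two definitions are needed for the main result. A positive function $g$
on $[1,\infty)$ is \emph{quasi-concave} if $g(t)$ is non-decreasing and
$g(t)/t$ is non-increasing. For a partition $\lambda$, possibly empty,
with $m_i$ parts equal to $i$, put $|\lambda|=\sum im_i$ and
$z_\lambda=\prod i^{m_i}m_i!$. Thus $1/z_\lambda$ is the proportion of
the permutations of $|\lambda|$ letters that have cycle type $\lambda$.
Let $\KK_n\subset\mathbb R^n$ be the polyhedral cone of vectors $G$ of the
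form
\begin{equation}\label{eq:cone}
G_k=\sum_{|\lambda|\le k}\frac{W(\lambda)}{z_\lambda}
\qquad(1\le k\le n),
\end{equation}
where $W$ is a non-negative function on the partitions with
$|\lambda|\le n$ that does not increase when a part is adjoined.

\begin{theorem}\label{thm:main}
Let $g:[1,\infty)\to(0,\infty)$ tend to infinity. There is an admissible
set $S$ with
\[
\mertens_S(N)\sim g(\log N)
\]
if and only if the following three conditions hold.
\begin{enumerate}
\item[(i)] The function $g$ is asymptotic to a quasi-concave function.
\item[(ii)] $\lim_{t\to\infty}g(t)/t\le1$.
\item[(iii)] There is a sequence $\eps_k\to0$ such that, for each
$n\in\NN$ and all $u\ge u_0(n)$, some $G\in\KK_n$ satisfies
\[
|G_k-g(ku)|\le\eps_k\,g(ku)\qquad(1\le k\le n).
\]
\end{enumerate}
When they hold, one may take $\eps_k=Ck^{-1/3}$ with $C$ an absolute
constant.
\end{theorem}

None of the conditions involves $\xi$ or the primes. For given $n$ and
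$u$, condition~(iii) asks only that a finite system of linear
inequalities be solvable, and the solutions for different $u$ need not be
related. Since $\KK_n$ is a cone and $\eps_k$ may be replaced by
$\eps_k+1/k$, condition~(iii) is unaffected if $g$ is multiplied by a
positive function $\ell$ with
\begin{equation}\label{eq:slow}
\ell(ku)/\ell(u)\longrightarrow1\quad(u\to\infty)\qquad
\text{for each }k\in\NN.
\end{equation}

For concave functions we can also control the error. Let
$\beta\in(0,1]$ be such that, for some $c>0$,
\begin{equation}\label{eq:pnt}
\sum_{n\le x}\mu(n)\ll x\exp\bigl(-c(\log x)^\beta\bigr).
\end{equation}
Every $\beta<3/5$ has this property by a theorem of
Walfisz~\cite{Walfisz}.

\begin{theorem}\label{thm:concave}
Suppose that, on some half-line $[t_*,\infty)$, the function $g$ is
concave and non-decreasing with slope at most $1$. Then there are an
admissible set $S$ and constants $C$ and $c'>0$ with
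\[
\mertens_S(N)=g(\log N)+C+O\Bigl(\exp\bigl(-c'(\log N)^\beta\bigr)\Bigr).
\]
\end{theorem}

The recent preprint~\cite{OAI} proves that $\zeta(s)\ne0$ for
$\Re s>7/8$. By Littlewood's argument (see~\cite[\S14.25]{Titchmarsh})
this gives~\eqref{eq:pnt} with $\beta=1$, so that the error in
Theorem~\ref{thm:concave} becomes $O(N^{-c'})$. We have not tried to
optimize $c'$, and nothing else here depends on~\cite{OAI}.
Theorem~\ref{thm:concave} covers the three families of~\cite{BJSW}, and
also rates such as
\[
\frac{\log N}{\log\log N},\qquad \exp\sqrt{\log\log N},\qquad
(\log\log N)^{\pi},\qquad \tfrac12\log N+\sqrt{\log N}.
\]

\begin{corollary}\label{cor:simple}
Let $g:[1,\infty)\to(0,\infty)$ tend to infinity.
\begin{enumerate}
\item[(a)] There is an admissible $S$ with $\mertens_S(N)\asymp g(\log N)$
for large $N$ if and only if $g\asymp g_1$ near infinity for some concave
function $g_1$.
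\item[(b)] If $g$ is regularly varying, then condition~{\rm(iii)} may be
dropped from Theorem~\ref{thm:main}. All three conditions hold if the
index lies in $(0,1)$, or if it is $0$ and $g$ is non-decreasing.
\end{enumerate}
\end{corollary}

The effect of condition~(iii) can be seen when the growth resumes after a
long pause.

\begin{proposition}\label{prop:pause}
Suppose that $\mertens_S$ is unbounded, that $N_i\to\infty$, and that
$\mertens_S(N_i^\eps)\sim\mertens_S(N_i)$ for each $\eps\in(0,1)$. Then
\[
\limsup_{i\to\infty}\frac{\mertens_S(N_i^2)}{\mertens_S(N_i)}\le1+\log2,
\]
and equality can occur. Consequently {\rm(i)} and {\rm(ii)} do not imply
{\rm(iii)}, and some functions satisfying all three conditions are not
asymptotic to any concave function.
\end{proposition}

All the constructions start from the observation, made in~\cite{BJSW},
that the sum of reciprocals over a set of integers closed under taking
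divisors is essentially a Mertens sum. For Theorem~\ref{thm:concave} we
find a uniformly distributed function on $\NN$ that increases under
divisibility, and cut it off at a varying level. For
Theorem~\ref{thm:main} we first work with weights in place of sets.
Condition~(iii) supplies a suitable weight on each scale. These weights
are spliced together and averaged, and the result is rounded at random to
a set.

\subsubsection*{Notation}
A \emph{weight} is a function $w:\NN\to[0,\infty)$ with $w(n)\le w(d)$
whenever $d\mid n$. We put
\[
F_w(t)=\sum_{\log n\le t}\frac{w(n)}n.
\]
A non-empty set $A\subseteq\NN$ is \emph{divisor-closed} if its indicator
function is a weight, and we identify $A$ with this weight. An integer is
\emph{$u$-smooth} if all its prime factors have $\log p\le u$, and
\emph{$u$-rough} if they all have $\log p>u$; thus $1$ is both. We write
$\Omega(n)$ for the number of prime factors of $n$ counted with
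multiplicity, and $\Lambda$ for the von Mangoldt function. Mertens'
classical estimates for sums and products over primes are used freely.

\section{Asymptotic estimates}

We begin by passing from orbits to weights. For $\xi=2$ the next lemma
is in~\cite{BJSW}, and the proof is the same in general.

\begin{lemma}\label{lem:reduce}
For admissible $S$, the function $w_S$ is a weight bounded by $1$, and
\[
\mertens_S(N)=F_{w_S}(\log N)+C+O(1/N)
\]
for some constant $C$. For every divisor-closed set $A$ there are an
admissible $S$ and a constant $C'$ with
$\mertens_S(N)=F_A(\log N)+C'+O(1/N)$.
\end{lemma}

\begin{proof}
If $d\mid n$ then $a^d-b^d$ divides $a^n-b^n$, so $w_S$ is a weight. The
first formula follows by summing the estimate
\[
\orbit_T(n)a^{-n}=w_S(n)/n+O\bigl(|b/a|^n+a^{-n/2}\bigr),
\]
which comes from~\eqref{eq:mobius} and~\eqref{eq:fix}.

Given $A$, let $S$ consist of the primes that divide none of the numbers
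$a^n-b^n$ with $n\in A$. This set is admissible, and $w_S=1$ on $A$. If
$n\notin A$ then no multiple of $n$ is in $A$, so $S$ contains every prime
modulo which $\xi$ has order $n$. For $n>2$ the cyclotomic number
\[
\Phi_n(a,b)=a^{\phi(n)}\prod_{d\mid n}\bigl(1-\xi^{-d}\bigr)^{\mu(n/d)}
\gg a^{\phi(n)}
\]
is a product of such primes and a divisor of $n$ (see~\cite{BV}). Hence
$w_S(n)\ll na^{-\phi(n)}\ll1/n$ for $n\notin A$, which gives the second
formula.
\end{proof}

In the next two lemmas the implied constants are absolute. Both rest on
Chebyshev's identity $\log n=\sum_{d\mid n}\Lambda(d)$, which is used in
a related way on the divisibility order in~\cite{vM}. The first lemma
contains the theorem of Davenport and Erd\H os~\cite{DE} that a set of
multiples has a logarithmic density.

\begin{lemma}\label{lem:qc}
For any weight $w$ and $1\le s\le t$,
\[
\frac{F_w(t)}t\le\bigl(1+O(s^{-1/2})\bigr)\frac{F_w(s)}s.
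\]
\end{lemma}

\begin{proof}
Since $w(md)\le w(m)$, we have
\begin{align*}
s\bigl(F_w(t)-F_w(s)\bigr)&\le\sum_{s<\log n\le t}\frac{w(n)\log n}n\\
&\le\sum_{\log m\le t}\frac{w(m)}m\sum_{d:\,s<\log md\le t}
\frac{\Lambda(d)}d\le F_w(t)\bigl(t-s+O(1)\bigr).
\end{align*}
If $s$ exceeds a suitable absolute constant $s_*$ and $t\le s+\sqrt s$,
this gives $F_w(t)/t\le(1+O(1/s))F_w(s)/s$. We iterate along the sequence
$s_0=s$, $s_{i+1}=s_i+\sqrt{s_i}$, for which $\sum1/s_i\ll s^{-1/2}$.
The case $s\le s_*$ follows because $F_w(2s_*)\ll w(1)\le F_w(s)$.
\end{proof}

Next we remove the small primes from a weight without changing its mass.
For $u\ge1$ put
\[
w^u(r)=\sum_{m\ u\text{-smooth}}\frac{w(mr)}m
\]
if $r$ is $u$-rough, and $w^u(r)=0$ otherwise. Then $w^u$ is a weight. We
also write
\[
Z_w(u)=w^u(1),\qquad Z(u)=\prod_{\log p\le u}(1-1/p)^{-1}\asymp u.
\]

\begin{lemma}\label{lem:collapse}
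For any weight $w$ and $1\le s\le u\le t$,
\begin{align}
F_w(t)\le F_{w^u}(t)&\le\bigl(1+O(\sqrt{u/t})\bigr)F_w(t),\label{eq:c1}\\
F_w(u)\le Z_w(u)&\le\bigl(1+O(\sqrt{u/t})\bigr)F_w(t),\label{eq:c2}\\
F_w(t)/t&\le\bigl(1+O(\sqrt{u/t})\bigr)Z_w(u)/Z(u),\label{eq:c3}\\
Z_w(u)/Z(u)&\le\bigl(1+O(s^{-1/2}+\sqrt{s/u})\bigr)F_w(s)/s.\label{eq:c4}
\end{align}
\end{lemma}

\begin{proof}
Throughout, $m$ is $u$-smooth and $r$ is $u$-rough. The left-hand
inequalities in~\eqref{eq:c1} and~\eqref{eq:c2} are clear. For each $r$,
Chebyshev's identity gives
\begin{equation}\label{eq:markov}
\sum_m\frac{w(mr)\log m}m\le w^u(r)\sum_{\log p\le u}\frac{\log p}{p-1}
\le C_1u\,w^u(r).
\end{equation}
So the terms with $\log m\le2C_1\sqrt{ut}$ make up a proportion at least
$1-\frac12\sqrt{u/t}$ of $w^u(r)$, and
\[
\bigl(1-\tfrac12\sqrt{u/t}\bigr)F_{w^u}(t)\le F_w\bigl(t+2C_1\sqrt{ut}\bigr).
\]
Lemma~\ref{lem:qc} now gives~\eqref{eq:c1}, and~\eqref{eq:c2} follows
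because $Z_w(u)\le F_{w^u}(t)$. For the constant weight $1$,
\eqref{eq:c1} shows that
\begin{equation}\label{eq:rough}
\sum_{\log r\le t}\frac1r\le\bigl(1+O(\sqrt{u/t})\bigr)\frac t{Z(u)}
\ll\frac tu.
\end{equation}
As $F_w(t)\le F_{w^u}(t)$ and $w^u(r)\le Z_w(u)$, this
implies~\eqref{eq:c3}.

For~\eqref{eq:c4} put $x=\sqrt{su}$, and consider two random $u$-smooth
integers with laws proportional to $m^{-1}$ and to $m^{-1-1/x}$. In each
case the exponents of the primes are independent and geometric, with
smaller ratios in the second case. So the two integers can be coupled in
such a way that the second divides the first, and therefore
\[
\frac{Z_w(u)}{Z(u)}\le\frac{\sum_mw(m)m^{-1-1/x}}{\sum_mm^{-1-1/x}}.
\]
The denominator is at least
$\int_1^{e^u}y^{-1-1/x}\,dy=x(1-e^{-u/x})$. By Lemma~\ref{lem:qc} the
numerator is at most
\[
\int_0^\infty e^{-y}F_w(xy)\,dy\le
\bigl(1+O(s^{-1/2})\bigr)(1+x/s)F_w(s).
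\]
Dividing gives~\eqref{eq:c4}.
\end{proof}

\section{Concave growth}

In this section $\EE(x)=x\exp(-c(\log x)^\beta)$ for $x\ge1$, where the
small constant $c>0$ may decrease from one occurrence to the next.
Theorem~\ref{thm:concave} will be deduced from the following statement.

\begin{proposition}\label{prop:U}
There is a function $U:\NN\to[0,1]$, with $U(1)=0$ and $U(d)\le U(n)$
whenever $d\mid n$, such that
\[
|\{n\le x:U(n)\le\kappa\}|=\kappa x+O(\EE(x))
\]
uniformly for $\kappa\in[0,1]$ and $x\ge1$.
\end{proposition}

The function $U$ comes from a random ordering of the primes. Let
$\omega_p$ be independent positive random variables with
$\mathbf P(\omega_p\ge\sigma)=p^{-\sigma}$. For $\sigma>0$ let
$\chi_\sigma$ be the indicator function of the integers all of whose prime
factors have $\omega_p<\sigma$. For a single $\sigma$, a random set of
primes of this density is deleted by Broucke, Debruyne and
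R\'ev\'esz~\cite{BDR} in their construction of Beurling number systems.
We need an estimate valid for all $\sigma$ at once.

\begin{lemma}\label{lem:sieve}
Almost surely there are numbers $D_\sigma\in[0,1]$ such that
\[
\sum_{n\le x}\chi_\sigma(n)=D_\sigma x+O(\EE(x))
\]
uniformly for $\sigma>0$ and $x\ge1$.
\end{lemma}

\begin{proof}
We first record a form of the hyperbola method. Suppose that
$|f_1|,|f_2|\le1$, and that their summatory functions satisfy
$\Sigma_1(x)=\kappa x+O(\EE(x))$ and $\Sigma_2(x)=O(\EE(x))$. Then
\begin{align}
\sum_{n\le x}(f_1*f_2)(n)
&=\sum_{n\le\sqrt x}f_2(n)\Sigma_1(x/n)
+\sum_{n\le\sqrt x}f_1(n)\bigl(\Sigma_2(x/n)-\Sigma_2(\sqrt x)\bigr)
\notag\\
&=\kappa x\sum_{n=1}^\infty\frac{f_2(n)}n+O(\EE(x)),\label{eq:hyp}
\end{align}
the tail of the series being bounded by partial summation. The constants
in the conclusion depend only on those in the hypotheses.

Put $\mu_\sigma(n)=\mu(n)n^{-\sigma}$. Comparing Euler factors shows that
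$\chi_\sigma=(1*\mu_\sigma)*h_\sigma$, where $h_\sigma$ is the
multiplicative function with
\[
h_\sigma(p^j)=p^{-(j-1)\sigma}
\bigl(p^{-\sigma}-\mathbf 1_{\omega_p\ge\sigma}\bigr)\qquad(j\ge1).
\]
The functions $\mu_\sigma$, $h_\sigma$ and
$(1*\mu_\sigma)(n)=\prod_{p\mid n}(1-p^{-\sigma})$ are bounded by $1$.
By~\eqref{eq:pnt} and partial summation,
$\sum_{n\le x}\mu_\sigma(n)\ll\EE(x)$ uniformly in $\sigma$. So two
applications of~\eqref{eq:hyp} will prove the lemma once we know that,
almost surely,
\begin{equation}\label{eq:h}
\sup_{\sigma>0}\Bigl|\sum_{n\le x}h_\sigma(n)\Bigr|\ll x^{3/4}.
\end{equation}

We may take $x$ to be a large integer. Each $h_\sigma(p^j)$ has mean zero,
so $h_\sigma(n_1)\cdots h_\sigma(n_{40})$ has mean zero unless
$n_1\cdots n_{40}$ is squarefull. There are $O(x^{20})$ squarefull numbers
up to $x^{40}$, and the divisor bound gives
\[
\mathbf E\Bigl|\sum_{n\le x}h_\sigma(n)\Bigr|^{40}\ll x^{21}.
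\]
Thus, outside an event of probability $O(x^{-3})$, the sum
in~\eqref{eq:h} has modulus at most $x^{3/4}$ at all the grid points
$\sigma=jx^{-5}$ with $1\le j\le x^6$. Outside an event of probability
$O(x^{-3}\log x)$, the numbers $0$ and $\omega_p$ ($p\le x$) are more than
$2x^{-5}$ apart. By the Borel--Cantelli lemma, almost surely both
statements hold for all large $x$, and also $\sup_p\omega_p<\infty$.

Each $\sigma\in(0,x]$ is then within $x^{-5}$ of a grid point $\sigma'$
for which the set $\{p\le x:\omega_p\ge\sigma'\}$ is the same as for
$\sigma$. Hence $|h_\sigma(n)-h_{\sigma'}(n)|\ll x^{-5}\log x$ for
$n\le x$. For $\sigma>x$ we simply have $h_\sigma(n)=n^{-\sigma}$. This
proves~\eqref{eq:h}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:U}]
Fix distinct numbers $\omega_p$ for which the conclusion of
Lemma~\ref{lem:sieve} holds. Write each integer as a word
$n=p_1\cdots p_k$ with $\omega_{p_1}\ge\dots\ge\omega_{p_k}$. Let $\prec$
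be the lexicographic order on these words, in which letters are compared
by means of $\omega$ and a word precedes its extensions. This is a total
order on $\NN$, and proper divisors of $n$ precede $n$. The predecessors
of $n$ form the disjoint union
\[
\{m:m\prec n\}=\bigsqcup_{j=1}^k
\{q_jl:\chi_{\omega_{p_j}}(l)=1\},\qquad
q_j=p_1\cdots p_{j-1}.
\]
The $j$th set has $D_{\omega_{p_j}}x/q_j$ elements up to $x$, with an
error which is $O(\EE(x)/q_j)$ if $q_j\le\sqrt x$ and is always
$O(x/q_j)$. Since $q_{j+1}\ge2q_j$, we obtain
\begin{equation}\label{eq:rank}
|\{m\le x:m\prec n\}|=U(n)x+O(\EE(x))
\end{equation}
uniformly in $n$, where $U(n)$ is the density of $\{m:m\prec n\}$. This
function vanishes at $1$ and has the required monotonicity. As $n$ runs
through the integers up to $x$, the left side of~\eqref{eq:rank} takes
each of the values $0,1,\dots,\lfloor x\rfloor-1$ exactly once. So
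$U(n)\le\kappa$ for $\kappa x+O(\EE(x))$ of these integers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:concave}]
Let $f(x)$ be the right derivative of $g$ at $\log x$ for $x>e^{t_*}$, and
put $f(x)=1$ for $0\le x\le e^{t_*}$. Then $f$ is non-increasing with
values in $[0,1]$, so
\[
A=\{n:U(n)\le f(n)\}
\]
is divisor-closed. Divide $(0,x]$ into $K$ equal intervals, and on each
one bound $f$ above and below by its values at the endpoints.
Proposition~\ref{prop:U} gives
\[
|A\cap[1,x]|=\int_0^xf(y)\,dy+O\bigl(x/K+K\EE(x)\bigr).
\]
With $K=\lceil(x/\EE(x))^{1/2}\rceil$ the error is $O(\EE(x))$, after
decreasing $c$. By partial summation,
\[
F_A(\log N)=\int_1^N\frac{f(y)}y\,dy+C+O(\EE(N)/N).
\]
For large $N$ the integral differs from $g(\log N)$ by a constant, and
Lemma~\ref{lem:reduce} completes the proof.
\end{proof}

\section{Growth on a single scale}

The cones $\KK_n$ enter through the classical analogy between prime
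factors and cycles of permutations (see~\cite{ABT}). Let $\gamma$ be
Euler's constant, and for $i\ge0$ put
\[
\tau_i=\exp\bigl(1+\tfrac12+\dots+\tfrac1i-\gamma\bigr)\in(i,i+1),
\]
so that $\tau_0=e^{-\gamma}>\frac12$. Given $u\ge2$, say that a prime $p$
has \emph{size} $i\ge1$ if $\tau_{i-1}u<\log p\le\tau_iu$; then
$|i-(\log p)/u|<1$. For a $\tau_0u$-rough integer $r$, let $\lambda(r)$ be
the partition formed by the sizes of its prime factors, counted with
multiplicity.

As $u\to\infty$, the sum of $1/p$ over the primes of size $i$ tends to
$\log(\tau_i/\tau_{i-1})=1/i$, and the sum of $1/p^2$ tends to $0$. Hence,
for each fixed $\lambda$,
\begin{equation}\label{eq:type}
\sum_{\lambda(r)=\lambda}\frac1r\longrightarrow\frac1{z_\lambda},
\end{equation}
and the contribution of non-squarefree $r$ tends to $0$.

\begin{lemma}\label{lem:size}
If $v$ is a weight supported on the $\tau_0u$-rough integers and
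$k\in\NN$, then
\[
\sum_{|\lambda(r)|\le k}\frac{v(r)}r=\bigl(1+O(k^{-1/3})\bigr)F_v(ku),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
Both sums involve only integers with $\log r\le2ku$. By
Lemma~\ref{lem:qc},
\[
\sum_{\log r\le2ku}\frac{\Omega(r)v(r)}r\le
F_v(2ku)\sum_{\tau_0u<\log p\le2ku}\frac1{p-1}\ll F_v(ku)\log2k.
\]
So the terms with $\Omega(r)>H=\frac12k^{2/3}$ contribute
$O(k^{-1/3}F_v(ku))$. Any other $r$ that appears in just one of the two
sums has $|k-(\log r)/u|<H$. By Lemma~\ref{lem:qc} again, these terms
contribute at most
\[
F_v((k+H)u)-F_v((k-H)u)\ll\bigl(H/k+(ku)^{-1/2}\bigr)F_v(ku).\qedhere
\]
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduce} we have $F_w\sim g$ for the weight $w=w_S$. The
function
\begin{equation}\label{eq:envelope}
\sup_{x\ge1}\frac{F_w(xt)}x=t\sup_{s\ge t}\frac{F_w(s)}s
\end{equation}
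is quasi-concave, and is asymptotic to $F_w(t)$ by Lemma~\ref{lem:qc}.
This gives~(i), and~(ii) holds because $w\le1$.

For~(iii), fix $n$ and let $v=w^{\tau_0u}$. For a partition
$\lambda=(i_1,\dots,i_l)$ with $|\lambda|\le n$, put
$W(\lambda)=\mathbf E\,v(p_1\cdots p_l)$. Here the $p_j$ are independent,
and $p_j$ is a prime of size $i_j$ chosen with probability proportional
to $1/p_j$. Adjoining a part cannot increase $W$. As $u\to\infty$, the
product $p_1\cdots p_l$ is squarefree with probability $1-o(1)$, and it
equals a given squarefree $r$ of type $\lambda$ with probability
$(1+o(1))z_\lambda/r$, uniformly in $r$. Since $v\le v(1)$, it follows
that
\[
\frac{W(\lambda)}{z_\lambda}=\sum_{\lambda(r)=\lambda}\frac{v(r)}r+o(v(1)).
\]
Also $v(1)\le F_v(ku)$. So, by Lemma~\ref{lem:size} and~\eqref{eq:c1}, the
vector~\eqref{eq:cone} satisfies
\[
G_k=\bigl(1+O(k^{-1/3})+o(1)\bigr)g(ku)\qquad(1\le k\le n).
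\]
For large $u$ the term $o(1)$ is at most $n^{-1/3}$ in modulus, which
gives~(iii) with $\eps_k=Ck^{-1/3}$.
\end{proof}

The same comparison can be run backwards.

\begin{lemma}\label{lem:local}
Let $g$ be quasi-concave and satisfy~{\rm(iii)}. Given $K\in\NN$ and
$\eps>0$, for every sufficiently large $s$ there is a weight $v$ with
$|F_v/g-1|<\eps$ on $[s,Ks]$.
\end{lemma}

\begin{proof}
Fix a large integer $k_0$, put $n=Kk_0$ and $u=s/k_0$, and take the vector
$G$ given by~(iii), with its function $W$. Let $v(r)=W(\lambda(r))$ if
$r$ is $\tau_0u$-rough with $|\lambda(r)|\le n$, and let $v(r)=0$
otherwise. This is a weight. By~\eqref{eq:type} and Lemma~\ref{lem:size},
\[
F_v(ku)=\bigl(1+O(\eps_k+k^{-1/3})+o(1)\bigr)g(ku)\qquad(k_0\le k\le n)
\]
as $s\to\infty$. Since $F_v$ and $g$ are non-decreasing and
$g((k+1)u)\le(1+1/k)g(ku)$, the lemma follows if $k_0$ is large enough.
\end{proof}

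\section{Sublogarithmic growth}\label{S:sub}

We now prove that the conditions of Theorem~\ref{thm:main} are sufficient.
By~(i) and the remark at~\eqref{eq:slow}, we may assume that $g$ is itself
quasi-concave, and in particular continuous. Put $\rho(t)=g(t)/t$. If
$\rho$ has a positive limit $\kappa$, then $\kappa\le1$, and it is enough
to apply Theorem~\ref{thm:concave} to the function $\kappa t$. So we
assume that $\rho(t)\to0$.

The first step is to join two weights that are correct on widely separated
scales.

\begin{lemma}\label{lem:splice}
Let $K\ge4$, $s\ge1$ and $t\ge K^3s$. Suppose that $v$ and $w$ are weights
with $|F_v/g-1|\le K^{-1/2}$ at the point $Ks$ and
$|F_w/g-1|\le K^{-1/2}$ at the point $t/K^2$. Then there is a weight
$\tilde w$ such that
\[
F_{\tilde w}=F_v\ \text{ on }[1,s],\qquad
F_{\tilde w}=\bigl(1+O(K^{-1/2})\bigr)F_w\ \text{ on }[t,\infty),
\]
with an absolute implied constant.
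\end{lemma}

\begin{proof}
Put $u=t/K$ and $t'=t/K^2\ge Ks$, and write $\lesssim$ for an inequality
that holds up to a factor $1+O(K^{-1/2})$. By Lemma~\ref{lem:collapse} and
the hypotheses,
\begin{gather*}
Z_v(s)\lesssim g(Ks)\le g(t')\lesssim Z_w(u),\\
Z_w(u)/Z(u)\lesssim\rho(t')\le\rho(Ks)\lesssim Z_v(s)/Z(s).
\end{gather*}
Factor each integer as $mlr$, where $m$ is $s$-smooth, $r$ is $u$-rough,
and $l$ is both $s$-rough and $u$-smooth. For $\theta\in[0,1]$ define a
weight by
\[
\tilde w(mlr)=v(m)\,\theta^{\Omega(l)}\,w^u(r)/Z_w(u),
\]
where $0^0=1$. It agrees with $v$ on the $s$-smooth integers, so
$F_{\tilde w}=F_v$ on $[1,s]$. As $\theta$ goes from $0$ to $1$, the
number $Z_{\tilde w}(u)$ moves continuously from $Z_v(s)$ to
$Z_v(s)Z(u)/Z(s)$. The two inequalities above therefore allow us to choose
$\theta$ with $Z_{\tilde w}(u)/Z_w(u)=1+O(K^{-1/2})$. The weight
$\tilde w^u$ is equal to this ratio times $w^u$. Applying~\eqref{eq:c1} to
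$\tilde w$ and to $w$ gives the assertion on $[t,\infty)$.
\end{proof}

For a finite set $P\subset[1,\infty)$, let $\Delta(P)$ be the infimum over
all weights $w$ of $\max_P|F_w/g-1|$.

\begin{lemma}\label{lem:points}
If $|P|$ stays bounded and $\min P\to\infty$, then $\Delta(P)\to0$.
\end{lemma}

\begin{proof}
By passing to subsequences, it is enough to treat a sequence of sets
$P_i$ of constant cardinality in which each ratio of consecutive elements
has a limit in $[1,\infty]$. We use induction on the number of infinite
limits, treating all cardinalities together. If there are none, then
Lemma~\ref{lem:local} applies.

Otherwise let $s<t$ be consecutive elements of $P_i$ with $t/s\to\infty$,
and fix $K\ge4$. The inductive hypothesis applies to both of the sets
\[
(P_i\cap[1,s])\cup\{Ks\},\qquad \{t/K^2\}\cup(P_i\cap[t,\infty)).
\]
Joining the resulting weights by Lemma~\ref{lem:splice} shows that
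$\limsup\Delta(P_i)\ll K^{-1/2}$, and $K$ is arbitrary.
\end{proof}

To pass from points to intervals we use a discretization of quasi-concave
functions that is familiar in interpolation theory (see~\cite{BK}). Put
$t_0=1$, and let $t_{k+1}$ be the least number greater than $t_k$ with
\begin{equation}\label{eq:tk}
g(t_{k+1})\ge2g(t_k)\qquad\text{and}\qquad
\rho(t_{k+1})\le\tfrac12\rho(t_k).
\end{equation}
Then $t_{k+1}\ge4t_k$, and one of the two inequalities is an equality. So
for any $q\in\NN$ we can cut $[t_k,t_{k+1}]$ into $q$ intervals, on each
of which either $g$ or $\rho$ changes by a factor of only $2^{1/q}$. Let
$P_{k,q}$ be the set of their $q+1$ endpoints. For any weight $w$ and
$0<\eps\le1$,
\begin{equation}\label{eq:net}
\max_{P_{k,q}}|F_w/g-1|\le\eps\quad\Longrightarrow\quad
\sup_{[t_k,t_{k+1}]}|F_w/g-1|\ll\eps+1/q+2^{-k}.
\end{equation}
Indeed, where $g$ is nearly constant this follows from the monotonicity
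of $F_w$, and where $\rho$ is nearly constant it follows from
Lemma~\ref{lem:qc}.

\begin{lemma}\label{lem:global}
There is a weight $w$ such that
\begin{equation}\label{eq:global}
F_w\sim g\qquad\text{and}\qquad
w(n)\ll2^{-k/2}\ \text{ whenever }\log n>t_k.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:points} and~\eqref{eq:net} show that, for each fixed $L$,
\[
\inf_v\sup_{[t_j,t_{j+L}]}|F_v/g-1|\longrightarrow0\qquad(j\to\infty).
\]
Hence we can choose, for $j\ge j_0$, a non-decreasing sequence of positive
integers $L_j\to\infty$ and weights $v_j$ such that
\[
\sup_{I_j}|F_{v_j}/g-1|\longrightarrow0,\qquad I_j=[t_j,t_{j+L_j}].
\]
By letting $L_j$ grow slowly, we also arrange that $L_j\le j/2$ and
$L_{2j}\le L_j+1$.

For $t_j$-smooth $m$ and $t_j$-rough $r$ put
$\bar v_j(mr)=v_j^{t_j}(r)/Z(t_j)$. Let $w_j(n)=\bar v_j(n)$ if
$\log n\le t_{j+L_j}$, and let $w_j(n)=0$ otherwise. These are weights,
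and $\bar v_j^{t_j}=v_j^{t_j}$. So~\eqref{eq:c2} and~\eqref{eq:c1} give
\[
w_j\ll\rho(t_j),\qquad
F_{w_j}(t)=\Bigl(1+o(1)+O\bigl(\sqrt{t_j/t}\bigr)\Bigr)g(t)
\quad(t\in I_j),
\]
where $o(1)$ refers to $j\to\infty$ and is uniform in $t$. Define
\[
w=\sum_{j\ge j_0}w_j/L_j.
\]
If $\log n>t_k$, then only indices with $j+L_j>k$ contribute to $w(n)$.
These have $j>k/2$, so $w(n)\ll2^{-k/2}$ by~\eqref{eq:tk}.

Now let $t_k\le t<t_{k+1}$ with $k$ large, and split the sum for $F_w(t)$
into three ranges. For $j>k$ we have
$F_{w_j}(t)\ll t\rho(t_j)\le2^{k+1-j}g(t)$, so these indices contribute
$O(g(t)/L_k)$.

For $j+L_j\le k$ we have
$F_{w_j}(t)\ll g(t_{j+L_j})\le2^{j+L_j-k}g(t)$. The exponents are distinct
non-positive integers and $L_j\to\infty$, so these indices contribute
$o(g(t))$.

The remaining indices satisfy $j\le k<j+L_j$. Each has $j>k/2$, and hence
$L_j\in\{L_k-1,L_k\}$; there are $L_k+O(1)$ of them. Since
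$\sum_{j\le k}\sqrt{t_j/t}\le2$, they contribute $(1+o(1))g(t)$.
\end{proof}

The weight still has to be replaced by a set. This is done by the
following result, which is proved in Section~\ref{S:round}.

\begin{proposition}\label{prop:round}
If a weight $w$ satisfies~\eqref{eq:global}, then there is a
divisor-closed set $A$ with $F_A\sim g$.
\end{proposition}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Lemma~\ref{lem:global} and Proposition~\ref{prop:round} give a
divisor-closed set $A$ with $F_A\sim g$. Since $g$ tends to infinity, the
set $S$ attached to $A$ by Lemma~\ref{lem:reduce} has
$\mertens_S(N)\sim g(\log N)$.
\end{proof}

\section{Regular and irregular growth}

\begin{proof}[Proof of Corollary~\ref{cor:simple}]
(a) An unbounded Mertens sum is asymptotic to $g_0(\log N)$ for some
quasi-concave $g_0$, by Theorem~\ref{thm:main}. We have
\[
g_0(t)\le\inf_{s\ge1}g_0(s)(1+t/s)\le2g_0(t),
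\]
and the middle function is concave. Conversely, a concave function
tending to infinity is non-decreasing, and Theorem~\ref{thm:concave}
applies to a small multiple of it.

(b) If~(i) holds, then the index $\delta$ lies in $[0,1]$. Put
$g_0(t)=t^\delta$ if $\delta>0$, and $g_0(t)=1+\log t$ if $\delta=0$. By
Theorems~\ref{thm:concave} and~\ref{thm:main}, $g_0$ satisfies~(iii). So
does $g$, because $\ell=g/g_0$ satisfies~\eqref{eq:slow}.

For the last assertion we use two facts
from~\cite[Theorem~1.5.3]{BGT}. If $\delta>0$, then $g$ is asymptotic to a
non-decreasing function. If $\delta<1$, then
$t\sup_{s\ge t}g(s)/s\sim g(t)$. For non-decreasing $g$ the latter
function is quasi-concave, as in~\eqref{eq:envelope}. This gives~(i),
and~(ii) is clear.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pause}]
Put $w=w_S$ and $u=\log N_i$, and fix $\eps\in(0,\frac14)$. Write each $n$
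counted by $F_w(2u)$ as $mr$, with $m$ being $\eps u$-smooth and $r$ being
$\eps u$-rough. By~\eqref{eq:markov}, \eqref{eq:c1} and
Lemma~\ref{lem:qc}, the terms with $\log m>u$ contribute
$O(\eps F_w(u))$. By~\eqref{eq:rough}, the integers of the form $dr'$,
with $\eps u<\log d\le u$ and $r'$ being $\eps u$-rough, contribute
\[
O\bigl(\eps^{-1}(F_w(u)-F_w(\eps u))\bigr)=o(F_w(u)).
\]
In every remaining term $\log m\le\eps u$. Moreover $r$ is
$(1-\eps)u$-rough, since a smaller prime factor $p$ of $r$ would allow the
choice $d=mp$. Such an $r$ has at most two prime factors, and if it has
two then both satisfy $|\log p-u|<\eps u$. So the sum of $1/r$ over these
integers is $1+\log2+O(\eps)+o(1)$. Therefore
\[
F_w(2u)\le\bigl(1+\log2+O(\eps)+o(1)\bigr)F_w(u),
\]
and the inequality follows from Lemma~\ref{lem:reduce}.

For the case of equality let $u_i=(i+1)!$, and let $A$ consist of the
integers all of whose prime factors have
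$\log p\in\bigcup_{i\ge1}(u_i,2u_i]$. Applying~\eqref{eq:c1} with
$u=2u_{i-1}$ gives
\[
F_A(\eps u_i)\sim Z_A(2u_{i-1})\quad(0<\eps\le1),\qquad
F_A(2u_i)\sim(1+\log2)Z_A(2u_{i-1}).
\]
So equality holds for $N_i=e^{u_i}$ and the set $S$ given by
Lemma~\ref{lem:reduce}. A concave function $g$ satisfies
$g(2u)-g(u)\le2(g(u)-g(u/2))$, so $F_A$ is not asymptotic to one.

Finally, let $g$ be a positive continuous function which is proportional
to $t$ on each interval $[u_i,2u_i]$ and constant on each complementary
interval. It tends to infinity and satisfies~(i) and~(ii). Since
$g(2u_i)/g(u_i)=2>1+\log2$, no Mertens sum is asymptotic to $g(\log N)$,
and so~(iii) fails.
\end{proof}

\section{Existence of suitable sets of integers}\label{S:round}

We return to the setting of Section~\ref{S:sub}. The idea is to move the
mass $w(n)/n$ from each integer $n$ to a divisor, by stripping off the
smallest prime factors, until enough has been gathered to pay for an
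element of $A$.

\begin{proof}[Proof of Proposition~\ref{prop:round}]
Replacing $w$ by $\min(w,1)$ changes only finitely many values, so we
assume that $w\le1$. Let $P^-(n)$ and $P^+(n)$ be the least and greatest
prime factors of $n$, with $P^-(1)=\infty$ and $P^+(1)=1$. For a prime $p$
put
\[
Y_p(n)=\sum_{P^+(m)\le p}\frac{w(mn)}m\ll w(n)\log p.
\]
This is a weight as a function of $n$, and is non-decreasing in $p$.

Call $r$ \emph{heavy} if $Y_p(r)\ge1$ for some prime $p\le P^-(r)$, and
in that case let $y(r)$ be the least such prime. The integer $1$ is heavy
because $F_w$ is unbounded. By~\eqref{eq:global},
\begin{equation}\label{eq:y}
\log y(r)\gg2^{k/2}\qquad\text{if $r$ is heavy and }\log r>t_k.
\end{equation}
Make $\NN$ into a tree with root $1$, in which the children of $r$ are the
numbers $pr$ with $p\le P^-(r)$ prime. Call the root \emph{eligible}, and
call a child $pr$ of $r$ eligible if $Y_p(r)\ge1$. Thus only heavy
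integers $r$ have eligible children, namely those with $p\ge y(r)$.

Let $\theta_p$ be independent random variables, uniform on $[0,1]$, and
put
\[
A=\{1\}\cup\{n>1:n\text{ is eligible and }Y_p(n)\ge\theta_p
\text{ for }p=P^-(n)\}.
\]
If a child $n=pr$ is heavy, then $Y_p(r)\ge Y_p(n)\ge1$. So every heavy
integer is eligible, and lies in $A$ for all choices of the $\theta_p$.

\emph{The set $A$ is divisor-closed.} Let $n=pr\in A$ with $p=P^-(n)$.
Then $r$ is heavy, so $r\in A$. If $q$ is a prime factor of $r$, then
$n/q$ has least prime factor $p$, and
\[
Y_p(r/q)\ge Y_p(r)\ge1,\qquad Y_p(n/q)\ge Y_p(n)\ge\theta_p.
\]
So $n/q\in A$ as well.

\emph{The mean of $F_A$.} The parent of an eligible integer is eligible.
For $l\in\NN$ let $\pi(l)$ be the first eligible vertex on the path from
$l$ to the root, and for eligible $n$ put
\[
c(n)=n\sum_{\pi(l)=n}\frac{w(l)}l.
\]
If $n$ is not heavy, then $\pi^{-1}(n)=\{mn:P^+(m)\le P^-(n)\}$, and so
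\[
c(n)=Y_{P^-(n)}(n)=\mathbf P(n\in A).
\]
If $n$ is heavy, then $\pi^{-1}(n)=\{mn:P^+(m)<y(n)\}$. In this case
$c(n)\le1$, by the minimality of $y(n)$ or, if $y(n)=2$, because $w\le1$.
On the other hand $1\le Y_{y(n)}(n)\le c(n)(1-1/y(n))^{-1}$. Thus
by~\eqref{eq:y} we have $c(n)=(1+o(1))\mathbf P(n\in A)$ as $n\to\infty$
through the eligible integers.

Consider the sum over eligible integers
\[
F^*(t)=\sum_{\log n\le t}\frac{c(n)}n
=\sum_{\log\pi(l)\le t}\frac{w(l)}l.
\]
Since $\pi(l)$ divides $l$, we have $F^*(t)\ge F_w(t)$. For an upper bound
fix $\eta\in(0,1)$. The $\eta t$-rough integers $n$ contribute $O(1/\eta)$,
by~\eqref{eq:rough}. If $n=\pi(l)$ is not $\eta t$-rough, then $l/n$ is
$\eta t$-smooth, so the $\eta t$-rough part of $l$ divides $n$. Hence,
by~\eqref{eq:c1},
\[
F^*(t)\le F_{w^{\eta t}}(t)+O(1/\eta)
\le\bigl(1+O(\sqrt\eta)\bigr)F_w(t)+O(1/\eta)
\]
for $t\ge1/\eta$. As $F_w$ is unbounded and $\eta$ is arbitrary, we
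conclude that
\begin{equation}\label{eq:mean}
\mathbf E\,F_A(t)\sim F^*(t)\sim g(t).
\end{equation}

\emph{Concentration.} Write $F_A(t)=1+\sum_pX_p(t)$, where $X_p(t)$ is the
contribution of the integers with least prime factor $p$. This depends
only on $\theta_p$, so the $X_p(t)$ are independent. We have
\[
0\le X_p(t)\le\frac1p
\sum_{\substack{r\text{ heavy},\ y(r)\le p\\ \log r\le t}}\frac1r
\le\frac{\mathbf E\,F_A(t)}p\ll\frac{g(t)}p.
\]
Let $t\in[t_k,t_{k+1}]$ with $k$ large. If $p\le k^4$, then
by~\eqref{eq:y} every $r$ in this sum has
$\log r\le t_{\lfloor k/2\rfloor}$. So, for all choices of the $\theta_p$,
\[
\sum_{p\le k^4}X_p(t)\ll g(t_{\lfloor k/2\rfloor})\log k
\ll2^{-k/2}g(t)\log k.
\]
The sum of $X_p(t)$ over $p>k^4$ has variance $O(k^{-4}g(t)^2)$. By
Chebyshev's inequality, the probability that it differs from its mean by
more than $k^{-1/2}g(t)$ at one or more of the $k+1$ points
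$t\in P_{k,k}$ is $O(k^{-2})$. The Borel--Cantelli lemma
and~\eqref{eq:mean} now show that, almost surely,
\[
\max_{P_{k,k}}|F_A/g-1|\longrightarrow0\qquad(k\to\infty).
\]
Since $A$ is divisor-closed, \eqref{eq:net} applies to it and gives
$F_A\sim g$.
\end{proof}

\end{document}
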